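\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\hdet}{\mathrm{hdet}}
\newcommand{\dc}{\underline{\mathrm{dc}}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
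\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{On geometric complexity theory:\\ Integral and modular obstructions are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Geometric complexity theory tries to prove that one group variety is not contained in another by comparing their coordinate rings, or their vanishing ideals, as abstract representations. A basic question is whether a true lower bound must leave such a trace. Over $\IC$ it is known that occurrences of irreducible representations do not suffice, and that multiplicities can be stronger than occurrences.

We show that the answer is yes if the representations are taken over $\IZ$ or modulo a prime. First, the Mulmuley--Sohoni conjecture on the permanent and the determinant is \emph{equivalent} to the nonexistence of equivariant surjections between the integral coordinate rings of the original orbit closures. Every lower bound transfers with polynomial loss. Second, after adding variables, \emph{every} non-containment of $\GL$-varieties of forms defined over $\IQ$ is witnessed by a modular representation that has multiplicity one in one vanishing ideal and zero in the other. Third, we give an exponential lower bound on border Waring rank that these obstructions prove, while complex multiplicities prove at most a quadratic one.

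As a side result we obtain a multiplicity one theorem for plethysms in positive characteristic.
\end{abstract}

\section{Introduction}
Mulmuley and Sohoni \cite{MS01,MS08} phrased the permanent versus determinant problem as a non-containment $X\not\subseteq Y$ of two orbit closures. A containment yields an equivariant surjection from the coordinate ring of $Y$ onto that of $X$, and they proposed to show that no equivariant surjection exists at all. This step discards a lot of information. If $X\not\subseteq Y$, then some concrete module of polynomials vanishes on $Y$ and not on $X$ (see \cite{Gro15}), but there is no evident reason why isomorphism types of representations should record this. The hope was that they do, because the polynomials involved are characterized by their symmetries.

Over $\IC$, occurrence obstructions cannot prove superpolynomial bounds in the original setting \cite{IP17,BIP19}. D\"orfler, Ikenmeyer and Panova \cite{DIP19} separated power sums from products of linear forms by multiplicities in two cases where occurrences provably fail. Ikenmeyer and Kandasamy \cite{IK20} derived multiplicity obstructions for this pair of polynomials from their symmetry groups, and they asked how useful it is to look only at occurrences in the vanishing ideals. In an analogous theory for graphs, Grochow and Urisman \cite{GU26} showed that multiplicities fail to distinguish most graphs. We know of no earlier result which says that a lower bound for the permanent forces the existence of an obstruction that depends only on isomorphism types.

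In this paper we prove such a result, see Theorem~\ref{thm:main}. The varieties of complexity theory are defined over $\IQ$, so their coordinate rings contain canonical lattices, and a containment gives an equivariant surjection of these lattices. We show that ruling out such surjections is a complete method for the permanent versus determinant problem. The proof uses a characterization by symmetries in an essential way, much as Mulmuley and Sohoni anticipated. We also show that modulo primes, occurrences in vanishing ideals decide \emph{all} containments. Finally we continue the hierarchy of \cite{DIP19} by one step: the new obstructions are exponentially stronger than complex multiplicity obstructions.

The two main proofs rest on the fact that derivations annihilate $p$-th powers in characteristic $p$. The first one is an infinitesimal relative of Smith's fixed point theory for $p$-groups and uses an identity of Hochschild \cite{Hoc55}. The second one gives a multiplicity one theorem of independent interest, see Theorem~\ref{thm:multone}.

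\section{Obstructions over $\IC$, over $\IZ$, and modulo $p$}\label{sec:obs}
In this section we define the obstructions and then state the main result.

Let $\IA_m^n$ be the space of forms of degree $n\geq1$ in $x_1,\ldots,x_m$. Polynomials on $\IA_m^n$ are polynomials in the variables $c_\beta$, where $c_\beta(f)$ is the coefficient of $x^\beta$ in $f$. The group $\GL_m$ acts on them by
\[
(AP)(f):=P(f\circ A).
\]
The variable $c_\beta$ has weight $\beta$. For a point $z$ we write $\ev_z$ for the linear function $f\mapsto f(z)$, so $A\,\ev_z=\ev_{Az}$. A \emph{$\GL_m$-variety} is a nonempty Zariski closed subset of $\IA_m^n$ that is stable under $\GL_m$. It is a cone, and it is stable under all linear substitutions. Varieties are complex unless we say otherwise. Our examples are
\[
\Det_n:=\overline{\GL_{n^2}\det\nolimits_n},\qquad
\Per_{n,r}:=\overline{\GL_{n^2}\,x_{n^2}^{\,n-r}\per_r},\qquad
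\Pow_{m,k}^n:=\overline{\{\ell_1^n+\cdots+\ell_k^n\mid \ell_i\in\IA_m^1\}},
\]
where $r<n$ and the permanent uses the first $r^2$ variables. All three are defined over $\IQ$.

The \emph{border determinantal complexity} $\dc(f)$ is the least $n$ such that $f$ lies in the closure of the set of $n\times n$ determinants with affine linear entries. If $\Per_{n,r}\not\subseteq\Det_n$, then $\dc(\per_r)>n$. The \emph{Mulmuley--Sohoni conjecture} says that $\dc(\per_r)$ is not polynomially bounded.

Let $X$ and $Y$ be $\GL_m$-varieties defined over $\IQ$. A \emph{multiplicity obstruction} is a partition $\la$ with $\mult_\la\IC[X]_d>\mult_\la\IC[Y]_d$. One exists in degree $d$ iff there is no equivariant surjection $\IC[Y]_d\twoheadrightarrow\IC[X]_d$.

Let $I_\IZ(X)$ be the ideal of integer polynomials that vanish on $X$, and put $\IZ[X]:=\IZ[c_\beta]/I_\IZ(X)$. Each $\IZ[X]_d$ is a lattice in $\IC[X]_d$. If $X\subseteq Y$, then restriction is a $\GL_m(\IZ)$-equivariant surjection
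\begin{equation}\label{eq:surj}
\IZ[Y]_d\twoheadrightarrow\IZ[X]_d .
\end{equation}
We say that an \emph{integral obstruction} in degree $d$ shows $X\not\subseteq Y$ if there is no $\GL_m(\IZ)$-equivariant linear surjection \eqref{eq:surj}. This depends only on the isomorphism types of the two lattices as representations. It refers neither to multiplication nor to the ambient space.

From now on $K$ is an algebraically closed field of characteristic $p>0$, and $S:=K[c_\beta]$ is the ring of polynomials on forms over $K$. Let $\bar I(X)\subseteq S$ be the span of the reduction of $I_\IZ(X)$. Then $S/\bar I(X)=\IZ[X]\otimes K$.

\begin{lemma}\label{lem:reduction}
The ideal $\bar I(X)$ is stable under $\GL_m(K)$. A $\GL_m(\IZ)$-equivariant linear map $\IZ[Y]_d\to\IZ[X]_d$ becomes $\GL_m(\IC)$-equivariant after tensoring with $\IC$, and $\GL_m(K)$-equivariant after tensoring with $K$.
\end{lemma}
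\begin{proof}
Expand $AP=\sum_\omega A^\omega\,\Delta_\omega P$ in the monomials $A^\omega$ in the entries of $A$. The operators $\Delta_\omega$ are defined over $\IZ$. Over any infinite field they span the same space of operators on degree $d$ polynomials as the invertible matrices do. Hence they preserve the complex vanishing ideal, so they preserve $I_\IZ(X)$ and $\bar I(X)$. This proves the first claim. The group $\SL_m(\IZ)$ is Zariski dense in $\SL_m(\IC)$, and scalar matrices act by the same scalar on both sides. So the complexified map is $\GL_m(\IC)$-equivariant. It therefore commutes with all $\Delta_\omega$, and so does its reduction.
\end{proof}

In particular, every multiplicity obstruction gives an integral obstruction.

Polynomial representations of $\GL_m(K)$ need not be semisimple. We therefore measure a representation $W$ against arbitrary representations $N$, by the usual numerical invariants
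\[
\mult_N(W):=\dim\Hom_{\GL_m(K)}(N,W).
\]
For irreducible $N$ over $\IC$ this formula gives the ordinary multiplicity. As in \cite{DIP19}, we allow more variables. For $M\geq m$ let $X_M\subseteq\IA_M^n$ be the closure of $\{f\circ A\mid f\in X,\ A\in\IC^{m\times M}\}$. If $X\subseteq Y$, then $\bar I(Y_M)\subseteq\bar I(X_M)$, and hence
\begin{equation}\label{eq:ineq}
\mult_N(\bar I(Y_M)_d)\leq\mult_N(\bar I(X_M)_d)
\end{equation}
for all $p$, $M$, $d$ and all representations $N$ of $\GL_M(K)$. We call $N$ a \emph{modular occurrence obstruction} if the left side of \eqref{eq:ineq} is positive and the right side is zero. This is the modular version of the vanishing ideal occurrence obstructions of \cite{IK20}.

\begin{theorem}[Main Theorem]\label{thm:main}
~\\ \textup{(1)} There is a constant $c$ with the following property. If $h\geq2$, $h^c\leq r<n$ and $n^c<\dc(\per_h)$, then an integral obstruction shows $\Per_{n,r}\not\subseteq\Det_n$.

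Consequently, the Mulmuley--Sohoni conjecture holds if and only if for every integer $\gamma\geq2$ there are infinitely many $r$ such that integral obstructions show $\Per_{n,r}\not\subseteq\Det_n$ for all $r<n\leq r^\gamma$.

\smallskip\noindent\textup{(2)} Let $X,Y\subseteq\IA_m^n$ be $\GL_m$-varieties defined over $\IQ$. Then $X\not\subseteq Y$ if and only if there is a modular occurrence obstruction. More precisely, suppose that a homogeneous polynomial of degree $e$ vanishes on $Y$ but not on $X$. Then for all but finitely many $p$, for $d=2pe$, and for every $M>\max(m,nd)$ there is an $N$ with
\[
\mult_N(\bar I(Y_M)_d)=1>0=\mult_N(\bar I(X_M)_d).
\]

\noindent\textup{(3)} Let $n=2s\geq8$ and $m\geq n$, and let $X\subseteq\IA_m^n$ be the orbit closure of $(x_1x_{s+1}+\cdots+x_sx_{2s})^s$. Let
\[
n^2/2\ \leq\ k\ <\ \tbinom{n-1}{s}.
\]
Then an integral obstruction shows $X\not\subseteq\Pow_{m,k}^n$, but there is no multiplicity obstruction in any degree.
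\end{theorem}

Part (1) concerns the original varieties and the original group $\GL_{n^2}$. For determinants, hyperdeterminants and traces of matrix products there is no loss in the parameters, see Corollary~\ref{cor:exact}. Part (2) has no loss and needs no symmetry, but $M$ grows with $e$ and $p$ and may be exponentially large.

Theorem~\ref{thm:main} determines the reach of a method. It does not prove a new lower bound for the permanent: our obstructions are obtained from separating polynomials, and we do not show that they are easier to find.

\begin{remark}
A cubic bound for $\dc(\per_r)$ appears in \cite{OAI26}. A preprint of November 24, 2026 announces the bound $\exp(\Omega((\log r/\log\log r)^2))$ for the complex border circuit complexity of $\per_r$. We take its statement from \cite[Sec.~5]{NK26}, where it is reference [8], and we have not checked its proof. The same order of growth follows for $\dc(\per_r)$. Granting that bound, part (1) shows that integral obstructions \emph{exist} for all large $r$ and all $r<n\leq\exp(\varepsilon(\log r/\log\log r)^2)$, for some $\varepsilon>0$. Occurrence obstructions over $\IC$ cease to exist at $n\geq r^{25}$ \cite{BIP19}. Nothing else in this paper depends on the announced bound.
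\end{remark}

\begin{remark}
For varieties over $K$ itself, the same proofs give (1) if $p\neq2$, with $\GL_{n^2}(K)$-equivariant surjections of the coordinate rings over $K$, and (2) if $p\nmid n$. An obstruction in degree $d$ always yields a separating polynomial of degree $d$. So for $p\nmid n$ the least degree of a modular occurrence obstruction is within a factor $2p$ of the least degree of any separating polynomial.
\end{remark}

\section{Proof of the main theorem}
We derive Theorem~\ref{thm:main} from two statements in characteristic $p$, which are proved in Sections~\ref{sec:frobenius} and~\ref{sec:multone}.

Let $g$ be a nonzero form of degree $\delta\geq1$ in $x_1,\ldots,x_{m_0}$ over $K$. We say that $g$ is \emph{characterized by unipotent symmetries} if there is a set $\mathcal E$ of $m_0\times m_0$ matrices with square zero such that
\[
\{f\in\IA_{m_0}^\delta\mid f\circ(1+tE)=f\text{ for all }t\in K,\ E\in\mathcal E\}=Kg .
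\]
To treat padding, let $n\geq\delta$ and $m\geq m_0$, with $m>m_0$ if $n>\delta$. Put $\hat g:=x_m^{n-\delta}g\in\IA_m^n$. Let $\pi:\IA_m^n\to\IA_{m_0}^\delta$ be the linear map that sends $x_m^{n-\delta}x^\beta$ to $x^\beta$ when $x^\beta\in\IA_{m_0}^\delta$, and all other monomials to zero. Then $\pi(\hat g)=g$.

\begin{theorem}\label{thm:nosurj}
Let $g$ be characterized by unipotent symmetries. Let $\fa,\fb\subseteq S$ be $\GL_m(K)$-stable homogeneous ideals such that $\fb$ vanishes at $\hat g$. Suppose that $F\circ\pi\in\fa$ for a homogeneous polynomial $F$ of degree $e\geq1$ with $F(g)\neq0$. Let $q>\delta$ and $d\geq qe$ be powers of $p$.

Then every equivariant linear map $(S/\fa)_d\to(S/\fb)_d$ vanishes on the weight space of weight $(nd,0,\ldots,0)$, and no such map is surjective.
\end{theorem}

The least admissible $d$ is smaller than $p^2\delta e$. Note that the obstruction is located at the one-row partition $(nd)$. Over $\IC$ this partition has multiplicity one in the coordinate ring of every nonzero variety.

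For the second statement let $B\subseteq S_p$ be the span of the polynomials
\[
b_{z,y}(f):=f(z)^{p-1}\,(\partial_yf)(z),\qquad z,y\in K^m,
\]
where $\partial_y$ is the derivative in direction $y$. Since $Ab_{z,y}=b_{Az,Ay}$, the space $B$ is a subrepresentation. For a subrepresentation $L\subseteq S_e$ we define
\[
N(L):=\operatorname{span}\{\,b\cdot(FP)^p\mid b\in B,\ F\in L,\ P\in S_{e-1}\}\ \subseteq\ S_{2pe}.
\]

\begin{theorem}[Multiplicity one]\label{thm:multone}
Let $p\nmid n$, $e\geq1$, $d=2pe$ and $m>nd$. Let $L\subseteq S_e$ be a nonzero subrepresentation. Then $F^{2p}\in N(L)$ for all $F\in L$, and every equivariant linear map $N(L)\to S_d$ is a scalar multiple of the inclusion.
\end{theorem}

\subsection*{Permanent versus determinant}
The continuous symmetries of the permanent form a torus, so Theorem~\ref{thm:nosurj} does not apply to it directly. We use another point of $\Per_{n,r}$, given by Cayley's hyperdeterminant in $h^4$ variables:
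\[
\hdet_h:=\sum_{\sigma,\tau,\rho\in\mathfrak S_h}\sgn(\sigma\tau\rho)\prod_{i=1}^hx_{i,\sigma(i),\tau(i),\rho(i)} .
\]

\begin{lemma}\label{lem:examples}
In every characteristic the following forms are characterized by unipotent symmetries: $\hdet_h$ and $\det_h$ for $h\geq2$; the trace $\tr(A_1\cdots A_\delta)$ of a product of generic $h\times h$ matrices for $h>\delta\geq2$; and $(x_1y_1+\cdots+x_sy_s)^s$ for $s\geq2$.
\end{lemma}
\begin{proof}
In each case we use a product of special linear groups. It is generated by the elementary one-parameter subgroups of its factors, and each of these acts on the variables by matrices $1+tE$ with $E^2=0$.

The group $\SL_h^4$ acts on the four indices of $x_{i,j,k,l}$. The form $h!\,\hdet_h$ is the contraction of $h$ copies of the tensor $x$ with four alternating tensors. So $\hdet_h$ is invariant under elementary matrices over $\IZ[t]$, and hence over $K$. In a monomial of an invariant of degree $h$, each value occurs exactly once in each of the four index positions, because of the diagonal matrices. Signed permutation matrices permute these monomials transitively up to sign. Hence an invariant is determined by one coefficient. The proof for $\det_h$ is the same with two indices.

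For the trace, $\SL_h^\delta$ acts by $A_i\mapsto g_iA_ig_{i+1}^{-1}$, with indices modulo $\delta$. The diagonal matrices force the degrees of a monomial of an invariant in $A_{i-1}$ and $A_i$ to be congruent modulo $h$. Since $h>\delta$, an invariant of degree $\delta$ is multilinear. The multilinear invariants form the space $\bigotimes_{i}(K^h\otimes K^{h*})^{\SL_h}$, which is a line.

In the last case $\SL_s$ acts on a vector $x$ and a covector $y$. It is transitive on each set $\{\sum x_iy_i=\alpha\}$ with $\alpha\neq0$. So an invariant form of degree $2s$ is a multiple of $(\sum x_iy_i)^s$.
\end{proof}

\begin{proposition}\label{pro:transfer}
Let $g$ be one of the integer forms in Lemma~\ref{lem:examples}. Let $X,Y\subseteq\IA_m^n$ be $\GL_m$-varieties defined over $\IQ$ with $\hat g\in X$ and $g\notin\overline{\pi(Y)}$. Then an integral obstruction shows $X\not\subseteq Y$.
\end{proposition}
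\begin{proof}
The cone $\overline{\pi(Y)}$ is defined over $\IQ$. Hence some homogeneous integer polynomial $F$ vanishes on it and has $F(g)\neq0$. Choose a prime $p\nmid F(g)$, and put $\fa=\bar I(Y)$ and $\fb=\bar I(X)$. Then $\fa$ contains the reduction of $F\circ\pi$. The ideal $\fb$ vanishes at the reduction of $\hat g$, because $\hat g$ is an integer point of $X$. By Theorem~\ref{thm:nosurj} there is a degree $d$ without an equivariant surjection $(S/\fa)_d\to(S/\fb)_d$. By Lemma~\ref{lem:reduction} there is no surjection \eqref{eq:surj}.
\end{proof}

The case without padding is worth stating separately.

\begin{corollary}\label{cor:exact}
Let $g\in\IA_m^n$ be one of the forms in Lemma~\ref{lem:examples}, in exactly $m$ variables. Let $Y\subseteq\IA_m^n$ be any $\GL_m$-variety defined over $\IQ$. Then $g\notin Y$ if and only if an integral obstruction shows $\overline{\GL_m\,g}\not\subseteq Y$.
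\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We use three standard facts, which hold for a suitable integer $c\geq2$. The first two are the VNP-completeness of the hyperdeterminant, due to Gurvits \cite{Gur04}.

(a) $\per_h$ is a projection of $\hdet_h$: set $x_{i,j,k,l}=0$ unless $(k,l)=(i,j)$. Hence $\dc(\per_h)\leq\dc(\hdet_h)$.

(b) $\hdet_h$ is a projection of $\per_r$ for all $r\geq h^c$. Indeed, its coefficients are computable in polynomial time, so it lies in VNP by Valiant's criterion, and the permanent is VNP-complete \cite{Val79}, \cite[Ch.~2]{Bur00}.

(c) For $n\geq2$, every homogeneous part of an $n\times n$ determinant with affine linear entries is such a determinant of size $n^c$. Indeed, by interpolation it is a linear combination of $n+1$ determinants of size $n$. These have algebraic branching programs of polynomial size \cite{MV97}. Branching programs can be added, and then converted back into a determinant \cite{Val79}.

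Let $g=\hdet_h$, so $\delta=h$ and $m_0=h^4<n^2=m$. In the projection from (b), replace each constant $\alpha$ by $\alpha x_m$. This linear substitution maps $x_m^{n-r}\per_r$ to $\hat g$, so $\hat g\in\Per_{n,r}$.

The form $\pi(f)$ is obtained from $f$ by setting $x_m=1$ and $x_{m_0+1}=\cdots=x_{m-1}=0$, and taking the homogeneous part of degree $h$. By (c), every form in $\overline{\pi(\Det_n)}$ has $\dc\leq n^c$. By (a) and the hypothesis, $g\notin\overline{\pi(\Det_n)}$. Proposition~\ref{pro:transfer} gives the obstruction.

If the conjecture holds, then $\dc(\per_h)>h^{c^2\gamma}$ for infinitely many $h$, and we take $r=h^c$. Conversely, an obstruction for $n=r^\gamma$ gives $\dc(\per_r)>r^\gamma$.
\end{proof}

\subsection*{Occurrence obstructions for all varieties}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
An obstruction implies $X\not\subseteq Y$ by \eqref{eq:ineq}. For the converse, both varieties are defined over $\IQ$. So there are $F\in I_\IZ(Y)_e$ and a point $f\in X$ with algebraic coefficients such that $F(f)\neq0$. After scaling, the coefficients of $f$ are integers of a number field. Let $p$ divide neither $n$ nor the norm of $F(f)$. Reduction modulo a prime above $p$ gives $\bar F$ and a form $\bar f$ over $K$ with $\bar F(\bar f)\neq0$.

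We pass to $M$ variables. The polynomial $F$ depends only on the restriction of a form to the first $m$ variables, and this restriction maps $Y_M$ into $Y$. Hence $\bar F\in L:=\bar I(Y_M)_e$. Since $f\in X_M$, the ideal $\bar I(X_M)$ vanishes at $\bar f$.

Let $N=N(L)$. By construction $N\subseteq\bar I(Y_M)_d$. On the other hand $N\not\subseteq\bar I(X_M)_d$, because $\bar F^{2p}\in N$ does not vanish at $\bar f$. By Theorem~\ref{thm:multone}, the only equivariant maps from $N$ to $S_d$ are the multiples of the inclusion. So the two multiplicities are $1$ and $0$.
\end{proof}

\subsection*{No multiplicity obstructions for powers of quadrics}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Write $y_i=x_{s+i}$ and $g=(x_1y_1+\cdots+x_sy_s)^s$. For a form $f$ of degree $n$ consider the square matrix $(\partial_x^\beta\partial_y^\alpha f)$, indexed by $\alpha,\beta\in\mathbb N^s$ with $|\alpha|=|\beta|=s$. It has size $\binom{n-1}{s}>k$. Its rank is at most one at a power $\ell^n$, so at most $k$ on $\Pow_{n,k}^n=\overline{\pi(\Pow_{m,k}^n)}$. At $g$ it is invertible, because $\partial_y^\alpha g=s!\,x^\alpha$. Proposition~\ref{pro:transfer} gives an integral obstruction.

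Now let $\la$ occur in $\IC[X]_d$. Pulling back along $Q\mapsto Q^s$ embeds $\IC[X]_d$ into the degree $sd$ part of the coordinate ring of the quadrics of rank at most $n$. That space contains each type $2\mu$ once, where $\mu$ is a partition of $sd$ with at most $n$ rows, and no other type \cite[Sec.~6.3]{Wey03}. So $\la=2\mu$ has multiplicity one. Moreover $\la$ has at most $d$ rows, because it occurs in $\IC[\IA_m^n]_d$. It remains to show that $\la$ occurs in $\IC[\Pow_{m,k}^n]_d$. We use the column doubling argument of \cite{BCI11}.

The partition $\mu$ dominates $(s^d)$. Hence there is a semistandard tableau $T$ of shape $\mu$ that contains each of $1,\ldots,d$ exactly $s$ times. Double every column of $T$. The resulting tableau defines a polynomial $F_T$ of degree $d$, which is a highest weight vector of type $\la$ if it is nonzero, see \cite[Sec.~4]{BIP19} or \cite[Sec.~5]{DIP19}. Its value at a power sum is
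\[
F_T(\ell_1^n+\cdots+\ell_k^n)=\sum_{\vartheta:\{1,\ldots,d\}\to\{1,\ldots,k\}}\ \ \prod_{\text{columns }(i_1,\ldots,i_j)\text{ of }T}\det(\ell_{\vartheta(i_1)},\ldots,\ell_{\vartheta(i_j)})^2 ,
\]
where each determinant uses the first $j$ coordinates. For real $\ell_i$ all summands are nonnegative. Each entry of $T$ shares a column with at most $s(n-1)<k$ other entries. A greedy coloring therefore gives a map $\vartheta$ that is injective on every column. For generic real $\ell_i$ its summand is positive. Thus $F_T$ does not vanish on $\Pow_{m,k}^n$.
\end{proof}

\section{Invariant functionals and Frobenius powers}\label{sec:frobenius}
In this section we prove Theorem~\ref{thm:nosurj}. Over $\IC$, averaging produces invariant linear functionals on the coordinate ring of any affine variety with a reductive group action, even if there are no fixed points. In characteristic $p$ we show that, on Frobenius powers, an invariant functional sees only the fixed points of the unipotent subgroups.

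We start with Hochschild's identity \cite{Hoc55}, which also underlies the Cartier operator. We include the short proof.

\begin{lemma}\label{lem:hochschild}
Let $D$ be a derivation of a commutative $K$-algebra with $D^p=0$. Then
\[
(b\cdot Da)^p=-D^{p-1}(b^p\,a^{p-1}Da)\qquad\text{for all }a,b .
\]
\end{lemma}
\begin{proof}
In $\IZ[a_0,a_1,\ldots]$ with $Da_i=a_{i+1}$, the Leibniz rule gives
\[
p\,D^{p-1}(a_0^{p-1}a_1)=D^p(a_0^p)=\sum_{i_1+\cdots+i_p=p}\binom{p}{i_1,\ldots,i_p}a_{i_1}\cdots a_{i_p}.
\]
Group the tuples into orbits under cyclic shifts. The tuple $(1,\ldots,1)$ contributes $p!\,a_1^p$. The orbit of $(p,0,\ldots,0)$ contributes $p\,a_0^{p-1}a_p$. Every other orbit consists of $p$ equal terms whose coefficient is divisible by $p$. We divide by $p$ and use $(p-1)!\equiv-1$ to get
\[
D^{p-1}(a_0^{p-1}a_1)\equiv a_0^{p-1}a_p-a_1^p\pmod p .
\]
Now substitute $a_i=D^ia$ and multiply by $b^p$, which is annihilated by $D$.
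\end{proof}

An \emph{additive action} on a commutative $K$-algebra $R$ is a family of algebra automorphisms $\sigma_t$, $t\in K$, such that $\sigma_{t+t'}=\sigma_t\sigma_{t'}$ and each $\sigma_t(a)=\sum_{j\geq0}t^j\gamma_j(a)$ is a polynomial in $t$. Then $\gamma_1$ is a derivation and $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$.

\begin{proposition}\label{pro:localization}
Let $v:R\to K$ be a linear functional with $v\circ\sigma_t=v$ for all $t$, and let $q=p^\nu$. Then $v(P^q)=0$ for every $P$ in the ideal generated by all $\gamma_j(a)$ with $a\in R$ and $1\leq j<q$.
\end{proposition}
\begin{proof}
We use induction on $\nu$. For $\nu=0$ the ideal is zero. Let $\nu\geq1$. The map $w(P):=v(P^p)^{1/p}$ is again a $K$-linear invariant functional. Let $J$ be the ideal generated by $\gamma_1(R)$. We have $v\circ\gamma_1=0$ and $\gamma_1^p=p!\,\gamma_p=0$. Lemma~\ref{lem:hochschild} thus shows that $w$ vanishes on $J$.

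The ideal $J$ is stable, because $\sigma_t$ commutes with $\gamma_1$. For $p\nmid j$ the image of $\gamma_j=j^{-1}\gamma_1\gamma_{j-1}$ lies in $J$. So on $R/J$ we have $\sigma_t=\sigma'_{t^p}$, where $\sigma'_t:=\sum_it^i\gamma_{pi}$. Since $t\mapsto t^p$ is an additive bijection of $K$, this is an additive action on $R/J$ that leaves $w$ invariant.

The image of $P$ in $R/J$ lies in the ideal generated by the $\gamma_{pi}(a)$ with $1\leq i<q/p$. By induction $w(P^{q/p})=0$, which means that $v(P^q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosurj}]
We regard the given map as an equivariant map $\theta:S_d\to(S/\fb)_d$ that vanishes on $\fa_d$. Let $e_1,\ldots,e_m$ be the standard basis and $u:=\ev_{e_1}$. In $S_d$, and hence in each quotient, the weight space of weight $(nd,0,\ldots,0)$ is spanned by $u^d$. So $\theta(u^d)=\kappa u^d$ for some $\kappa\in K$. By equivariance, $\theta(\ev_z^d)=\kappa\,\ev_z^d$ for all $z$. The $\ev_z$ span $S_1$, and $d$ is a power of $p$. Therefore
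\begin{equation}\label{eq:top}
\theta(a^d)=\kappa\,a^d\qquad\text{for all }a\in S_1 .
\end{equation}

We claim that $\kappa=0$. Let $R$ be the ring of polynomials on $\IA_{m_0}^\delta$ over $K$. Define a linear functional on $R_d$ by
\[
v(P):=\theta(P\circ\pi)(\hat g),
\]
and extend it by zero to the other degrees. It is well defined because $\fb$ vanishes at $\hat g$. It vanishes on the multiples of $F$.

Each $E\in\mathcal E$ gives an additive action $\sigma_tP=(1+tE)P$ on $R$, with coefficients $\gamma_j^E$. Extend $1+tE$ by the identity on the remaining variables. This substitution commutes with $\pi$ and fixes $\hat g$. Since $\theta$ is equivariant, $v$ is invariant.

Let $J\subseteq R$ be generated by the linear polynomials $\gamma_j^E(a)$ with $E\in\mathcal E$, $a\in R_1$ and $j\geq1$. These are zero for $j>\delta$, and $\delta<q$. We apply Proposition~\ref{pro:localization} for each $E$ and use the additivity of $P\mapsto P^q$. This gives
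\begin{equation}\label{eq:killsJ}
v(P^q)=0\qquad\text{for all }P\in J .
\end{equation}
The common zeros of the generators of $J$ are the forms fixed by all $1+tE$. As the generators are linear, $J$ is the vanishing ideal of the line $Kg$.

Choose $a\in R_1$ with $a(g)=1$ and scale $F$ so that $F(g)=1$. Then $a^{d/q}-a^{d/q-e}F\in J$. By \eqref{eq:top} and \eqref{eq:killsJ},
\[
\kappa=v(a^d)=v(a^{d-qe}F^q)=0 .
\]

Finally $u^d\notin\fb$. Otherwise all $\ev_z^d$ would lie in $\fb$ and hence vanish at the nonzero form $\hat g$. An equivariant surjection is surjective on every weight space, so $\theta$ is not surjective.
\end{proof}

\section{Multiplicity one}\label{sec:multone}
In this section we prove Theorem~\ref{thm:multone}. Throughout, $p\nmid n$. Euler's formula gives $b_{z,z}=n\,\ev_z^p$. Since the $\ev_z$ span $S_1$,
\begin{equation}\label{eq:powersinB}
a^p\in B\qquad\text{for all }a\in S_1 .
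\end{equation}

For an $m\times m$ matrix $A$ let $D_A:=\frac{d}{dt}\big|_{t=0}(1+tA)$ be the associated derivation of $S$. These derivations preserve subrepresentations and commute with equivariant maps. Let $D_{ji}$, $j\neq i$, belong to the matrix that sends $e_i$ to $e_j$ and the other basis vectors to zero. Explicitly,
\begin{equation}\label{eq:Dji}
D_{ji}\,c_\beta=\begin{cases}(\beta_j+1)\,c_{\beta-e_i+e_j}&\text{if }\beta_i\geq1,\\ 0&\text{if }\beta_i=0.\end{cases}
\end{equation}
The next lemma uses a spare variable, a familiar device from the theory of polynomial functors.

\begin{lemma}\label{lem:spare}
Let $m>nd$ and $P\in S_d$. Fix $i$, and suppose that $D_{ji}P=0$ for all $j\neq i$. Then $\partial P/\partial c_\beta=0$ for all $\beta$ with $\beta_i\geq1$.
\end{lemma}
\begin{proof}
Each $D_{ji}$ shifts all weights by the same amount, so we may assume that $P$ is a weight vector. We may also assume that the $i$-th entry of its weight is positive. The weight has at most $nd$ nonzero entries. Choose $j$ where it is zero. Then no variable $c_\alpha$ with $\alpha_j\geq1$ occurs in $P$, and
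\[
0=D_{ji}P=\sum_{\beta_i\geq1,\ \beta_j=0}c_{\beta-e_i+e_j}\,\frac{\partial P}{\partial c_\beta}.
\]
The variables $c_{\beta-e_i+e_j}$ are distinct and do not occur in $P$. So all the partial derivatives vanish.
\end{proof}

\begin{proposition}\label{pro:covariant}
Let $d$ be a positive multiple of $p$, and let $m>\max(nd,3)$. Every linear map $\varphi:B\to S_d$ that commutes with all $D_A$ is multiplication by an element of $S_{d-p}$.
\end{proposition}
\begin{proof}
Put $u:=c_{ne_1}$, and $u_i:=c_{(n-1)e_1+e_i}$ for $i\geq2$. Write $b_i:=b_{e_1,e_i}$, so that $b_1=nu^p$ and $b_i=u^{p-1}u_i$ for $i\geq2$. Let $P_i:=\varphi(b_i)$. For $i,l\geq2$ and $j\neq l$, formula \eqref{eq:Dji} gives $D_{jl}b_i=b_j$ if $l=i$, and $D_{jl}b_i=0$ otherwise. Hence
\begin{equation}\label{eq:DP}
D_{ji}P_i=P_j,\qquad\qquad D_{jl}P_i=0\quad\text{for }l\notin\{1,i\}.
\end{equation}
By Lemma~\ref{lem:spare}, $\partial P_i/\partial c_\beta=0$ unless $\beta$ is supported on $\{1,i\}$. For distinct $i,j\geq2$ the first equation in \eqref{eq:DP} therefore reads
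\begin{equation}\label{eq:Pj}
P_j=\sum_{s=1}^nc_{(n-s)e_1+(s-1)e_i+e_j}\ \frac{\partial P_i}{\partial c_{(n-s)e_1+se_i}} .
\end{equation}

Let $s\geq2$, and differentiate \eqref{eq:Pj} with respect to $c_{(n-s)e_1+(s-1)e_i+e_j}$. This index involves both $i$ and $j$, so the derivative annihilates $P_j$, $P_i$ and all partial derivatives of $P_i$. What remains is $\partial P_i/\partial c_{(n-s)e_1+se_i}=0$. Thus only the partial derivatives of $P_i$ with respect to $u$ and $u_i$ can be nonzero, and
\[
P_j=u_j\,\frac{\partial P_i}{\partial u_i}\qquad\text{for all distinct }i,j\geq2 .
\]
There are at least three indices $\geq2$. Hence $Q:=\partial P_i/\partial u_i$ does not depend on $i$, and $P_j=u_jQ$ for all $j\geq2$.

Using two different values of $i$, we see that all partial derivatives of $Q$ vanish, except possibly the one with respect to $u$. So every variable other than $u$ occurs in $Q$ only with exponents divisible by $p$. Since $Q$ is homogeneous of degree $d-1\equiv-1\pmod p$, it follows that $Q=u^{p-1}R$ for some $R\in S_{d-p}$. Also $D_{12}Q=0$, so $P_1=D_{12}(u_2Q)=nuQ$. We have shown that
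\[
\varphi(b_{e_1,y})=R\,b_{e_1,y}\qquad\text{for all }y .
\]

For $A\in\GL_m(K)$ the map $A^{-1}\varphi A$ satisfies the same hypothesis as $\varphi$. So for every $z\neq0$ there is an $R_z\in S_{d-p}$ with $\varphi(b_{z,y})=R_z\,b_{z,y}$ for all $y$. In particular $\varphi(\ev_z^p)=R_z\,\ev_z^p$. The left side is polynomial in $z$. Multiplication by $\ev_z^p$ is an injective linear map that depends polynomially on $z$. By Cramer's rule, $z\mapsto R_z$ is regular on $K^m\setminus\{0\}$. It is also invariant under scaling $z$. A regular map from projective space to a vector space is constant, so $R_z=R$ for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multone}]
Write $N=N(L)$. Products of linear polynomials span each $S_j$, and the Frobenius map is additive. Hence $N$ is spanned by the elements $b\,T^p$ with $b\in B$ and
\[
T=Fa_1\cdots a_{e-1},\qquad 0\neq F\in L,\quad 0\neq a_i\in S_1 .
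\]
By \eqref{eq:powersinB}, $N$ contains $(FP)^p$ for all $F\in L$ and $P\in S_e$. In particular it contains $F^{2p}$.

Let $\theta:N\to S_d$ be equivariant. All derivations annihilate $T^p$, so the map $b\mapsto\theta(b\,T^p)$ commutes with all $D_A$. Proposition~\ref{pro:covariant} gives a polynomial $R_T$ with
\begin{equation}\label{eq:RT}
\theta(b\,T^p)=b\,R_T\qquad\text{for all }b\in B .
\end{equation}
Taking $b=a_e^p$ for a nonzero $a_e\in S_1$, we get an equality of rational functions
\[
\frac{\theta\big((Fa_1\cdots a_e)^p\big)}{(Fa_1\cdots a_e)^p}=\frac{R_T}{T^p}.
\]
The left side is symmetric in $a_1,\ldots,a_e$, and the right side does not involve $a_e$. So this function depends on none of the $a_i$. Call it $\rho(F)$. By additivity,
\[
\theta\big((FP)^p\big)=\rho(F)\,(FP)^p\qquad\text{for all }P\in S_e .
\]
For nonzero $F,F'\in L$ we can compute $\theta((FF')^p)$ by this formula in two ways, which gives $\rho(F)=\rho(F')$. Let $\rho$ be the common value.

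Choose a nonzero weight vector $F\in L$. Its weight has at most $ne$ nonzero entries, and $m>2ne$. So a permutation matrix moves $F$ to a polynomial $F'\in L$ in a disjoint set of variables. In particular $F$ and $F'$ are coprime. Both $\rho F^{2p}$ and $\rho F'^{\,2p}$ lie in $S_d$. Hence $\rho$ is a polynomial, and by comparing degrees $\rho\in K$.

Now \eqref{eq:RT} says that $\theta(b\,T^p)=\rho\,b\,T^p$ on a spanning set of $N$. So $\theta$ is $\rho$ times the inclusion.
\end{proof}

\begin{thebibliography}{OAI26}\small
\bibitem[BCI11]{BCI11} P.~B\"urgisser, M.~Christandl, C.~Ikenmeyer. Even partitions in plethysms. \emph{J. Algebra} 328 (2011).
\bibitem[BIP19]{BIP19} P.~B\"urgisser, C.~Ikenmeyer, G.~Panova. No occurrence obstructions in geometric complexity theory. \emph{J. Amer. Math. Soc.} 32 (2019), 163--193.
\bibitem[B\"ur00]{Bur00} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.
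\bibitem[DIP19]{DIP19} J.~D\"orfler, C.~Ikenmeyer, G.~Panova. On geometric complexity theory: Multiplicity obstructions are stronger than occurrence obstructions. arXiv preprint, January 2019.
\bibitem[Gro15]{Gro15} J.~A.~Grochow. Unifying known lower bounds via geometric complexity theory. \emph{Comput. Complexity} 24 (2015). arXiv:1304.6333.
\bibitem[GU26]{GU26} J.~A.~Grochow, J.~Urisman. Geometric complexity theory and graph isomorphism. arXiv:2606.26244, 2026.
\bibitem[Gur04]{Gur04} L.~Gurvits. Classical complexity and quantum entanglement. \emph{J. Comput. System Sci.} 69 (2004).
\bibitem[Hoc55]{Hoc55} G.~Hochschild. Simple algebras with purely inseparable splitting fields of exponent 1. \emph{Trans. Amer. Math. Soc.} 79 (1955).
\bibitem[IK20]{IK20} C.~Ikenmeyer, U.~Kandasamy. Implementing geometric complexity theory: On the separation of orbit closures via symmetries. STOC 2020. arXiv:1911.03990.
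\bibitem[IP17]{IP17} C.~Ikenmeyer, G.~Panova. Rectangular Kronecker coefficients and plethysms in geometric complexity theory. \emph{Adv. Math.} 319 (2017).
\bibitem[MS01]{MS01} K.~D.~Mulmuley, M.~Sohoni. Geometric complexity theory I. \emph{SIAM J. Comput.} 31 (2001).
\bibitem[MS08]{MS08} K.~D.~Mulmuley, M.~Sohoni. Geometric complexity theory II. \emph{SIAM J. Comput.} 38 (2008).
\bibitem[MV97]{MV97} M.~Mahajan, V.~Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.} (1997).
\bibitem[NK26]{NK26} The permanent in the squarefree Nullsack and Knapsack polynomials. arXiv:2612.15716, 2026.
\bibitem[OAI26]{OAI26} OpenAI. A cubic lower bound for border determinantal complexity of the permanent. Preprint, github.com/openai/math, September 2026.
\bibitem[Val79]{Val79} L.~G.~Valiant. Completeness classes in algebra. STOC 1979, 249--261.
\bibitem[Wey03]{Wey03} J.~Weyman. \emph{Cohomology of Vector Bundles and Syzygies}. Cambridge University Press, 2003.
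\end{thebibliography}
\end{document}
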